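\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Hp}{\mathbb{H}^{+}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}

\title{The Berry--Esseen Estimate\\ for Freeness with Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be self-adjoint variables in a tracial
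$W^*$-probability space $(\M,\tau)$. Suppose that they are free with
amalgamation over an arbitrary von Neumann subalgebra $\B$ and centered
under the conditional expectation $E$ onto $\B$. Write $B_n^2$ for the
variance of their sum and $\mu^{(n)}$ for the law of the normalized sum.
We show that, for $0<\delta\le1$, the Kolmogorov distance from $\mu^{(n)}$
to the standard semicircle law $\omega$ satisfies
\[
 \Delta(\mu^{(n)},\omega)\le
 \frac{C}{B_n^{2+\delta}}\sum_{j=1}^n\tau(|X_j|^{2+\delta})
 +C\Big\|\frac1{B_n^2}\sum_{j=1}^nE[X_j^2]-1\Big\|_1 .
\]
The constant $C$ is absolute, so it does not depend on $\B$. For $\B=\C$
the last term vanishes, and we recover the free Berry--Esseen theorem of
Maejima and Sakuma. We also prove a sharper bound with a converse, which
gives a quantitative Lindeberg--Feller theorem over $\B$, and a
non-uniform bound. The proof evaluates the Cauchy transform at a specially
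constructed point of the $\B$-valued upper half-plane and applies a
smoothing inequality at that point.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$, let $\B\subset\M$ be a unital von Neumann subalgebra, and let $E$
be the trace-preserving conditional expectation onto $\B$. We write
$\|Y\|$ for the operator norm, $\|Y\|_r:=\tau(|Y|^r)^{1/r}$, and $\mu_Y$
for the law of a self-adjoint $Y$ under $\tau$.

Let $X_1,\ldots,X_n\in L^2(\M,\tau)$ be self-adjoint, not all zero, with
$E[X_j]=0$. Let $\M_j$ be the von Neumann algebra generated by $\B$ and
the spectral projections of $X_j$. Throughout the paper the $X_j$ are
\emph{free over $\B$}. This means that $E[y_1\cdots y_k]=0$ whenever
$y_i\in\M_{j_i}$, $E[y_i]=0$ and $j_i\ne j_{i+1}$. Ordinary freeness is
the case $\B=\C$. Put
\begin{gather*}
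 B_n^2:=\sum_{j=1}^n\tau(X_j^2),\qquad X_{n,j}:=\frac{X_j}{B_n},\qquad
 \mu^{(n)}:=\mu_{X_{n,1}+\cdots+X_{n,n}},\\
 L_{r,n}:=\sum_{j=1}^n\tau(|X_{n,j}|^r),\qquad
 V_n:=\Big\|\sum_{j=1}^nE[X_{n,j}^2]-1\Big\|_1 .
\end{gather*}
The standard semicircle law $\omega$ has density $(2\pi)^{-1}\sqrt{4-x^2}$
on $[-2,2]$. We write $F_\mu$ for the distribution function of $\mu$ and
$\Delta(\mu,\nu):=\sup_x|F_\mu(x)-F_\nu(x)|$.

For $\B=\C$, Chistyakov--G\"otze \cite{CG} proved
$\Delta(\mu^{(n)},\omega)\le CL_{3,n}^{1/2}$. For identically distributed
summands they obtained the optimal order and Edgeworth expansions
\cite{CG,CG2}. After further work of Maejima--Sakuma \cite{MS23} and
Neufeld \cite{N24,N25}, Maejima--Sakuma \cite[Theorem~1.1]{MS} established
\begin{equation}\label{eq:MS}
 \Delta(\mu^{(n)},\omega)\le CL_{2+\delta,n}
 \qquad(\B=\C,\ 0<\delta\le1).
\end{equation}

Freeness over $\B$ is a much weaker hypothesis than freeness. It holds for
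free variables with matrix coefficients, for the edge operators of a
covering tree, and for quantum exchangeable sequences. The central limit
theorem over $\B$ is due to Voiculescu \cite{V95}. Its limit has law
$\omega$ exactly when its conditional variance equals $1$; see
Nica--Shlyakhtenko--Speicher \cite{NSS}. Rates for the $\B$-valued Cauchy
transform were given by Speicher \cite{S07}, Mai--Speicher \cite{MaiS} and
Banna--Mai \cite{BM}. These papers allow a general operator-valued
semicircular limit, but they use fourth moments and operator norms of
conditional moments. For $n$ summands of comparable size, the bound for
the L\'evy distance in \cite{BM} has order $n^{-1/14}$.

We prove that \eqref{eq:MS} holds over every $\B$, with the same rate and
the same moments. The conditional variance need only be close to $1$ in
$L^1$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that, for all $\M$, $\B$ and
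$X_1,\ldots,X_n$ as above and all $0<\delta\le1$,
\begin{equation}\label{eq:main}
 \Delta(\mu^{(n)},\omega)\le C(L_{2+\delta,n}+V_n).
\end{equation}
If $L_{3,n}<\infty$ and $\sum_jE[X_j^3]=0$, then \eqref{eq:main} also
holds for $1<\delta\le2$. If $V_n=0$ and $0<\delta\le1$, then
\begin{equation}\label{eq:nonuniform}
 |F_{\mu^{(n)}}(x)-F_\omega(x)|
 \le\frac{CL_{2+\delta,n}}{(1+|x|)^{2+\delta}},\qquad x\in\R .
\end{equation}
\end{theorem}

We derive \eqref{eq:main} from a sharper statement that needs only second
moments. Set
\begin{gather*}
 T_n:=\Big\|\sum_{j=1}^nE\big[X_{n,j}^3\ind_{\{|X_{n,j}|\le1\}}\big]\Big\|_1,
 \qquad
 Q_n:=\sum_{j=1}^n\tau\big(\min\{X_{n,j}^2,X_{n,j}^4\}\big),\\
 I_n:=\sum_{j=1}^n\tau\big(\min\{1,E[X_{n,j}^2]^2\}\big),
\end{gather*}
where the minima are defined by functional calculus.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that
\begin{align}
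 \Delta(\mu^{(n)},\omega)&\le C(V_n+T_n+Q_n),\label{eq:upper}\\
 V_n^2+Q_n&\le C\big(\Delta(\mu^{(n)},\omega)+I_n\big).\label{eq:lower}
\end{align}
\end{theorem}

Truncated moments of this kind are familiar from the classical two-sided
estimates in Hall's book \cite{Hall}. The condition $Q_n\to0$ is
equivalent to Lindeberg's condition, and $T_n\le Q_n^{1/2}$ by the
Cauchy--Schwarz inequality. Consider a triangular array, in which $\B$ may
vary with $n$, that satisfies the Feller-type condition $I_n\to0$.
Theorem~\ref{thm:two} shows that $\mu^{(n)}\to\omega$ if and only if
Lindeberg's condition holds and $V_n\to0$. The linear dependence on $V_n$
in \eqref{eq:upper} cannot be improved; see Remark~\ref{rem:tree}.

Sections~\ref{sec:prelim}--\ref{sec:potential} contain the tools and treat
summands of small norm. Theorem~\ref{thm:two} is proved in
Section~\ref{sec:two}. In Section~\ref{sec:main} we add a tail bound with
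an optimal constant, prove Theorem~\ref{thm:main}, and give examples.

Let us describe the method. As in \cite{MS}, we truncate the summands and
add their $R$-transforms on a fixed ball. The next step in \cite{MS} is a
stability analysis of a scalar quadratic equation, and this step does not
carry over. The equation is now $\B$-valued and its perturbation is small
only in $L^1$. Its linearization need not have a spectral gap, and it can
degenerate at $x=0$ as well as at $x=\pm2$.

We therefore prescribe the value $g\in\B$ of the Cauchy transform and
compute the point
\[
 b=g^{-1}+R(g)
\]
at which this value is taken. Choosing $g$ through a monotone equation in
$\B$, we arrange that
\[
 \|g\|\le1,\qquad \pm(\re b-x)\le24\im b,\qquad
 \tau(\im b)\le C(V_n+T_n+Q_n).
\]
The element $\im b$ replaces the scalar smoothing height. It is large
where the perturbation is large, but its trace is small. The logarithmic
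potential at $b$ can be computed from $g$, and a smoothing inequality
relates it to the distribution function at $x$.

We do not find the best constant in \eqref{eq:main}, and we do not treat
limits other than $\omega$. The letter $C$ denotes absolute constants that
may change from line to line.

\section{Preliminaries}\label{sec:prelim}

We may assume that $\M_1,\ldots,\M_n$ generate $\M$. The algebra $\M$ acts
on $L^2(\M)$ by left multiplication, and $\langle u,v\rangle=\tau(v^*u)$.

\subsection{Transforms over \texorpdfstring{$\B$}{B}}

Let $\Hp$ be the set of $b\in\B$ for which $\im b$ is positive and
invertible. For self-adjoint $S\in\M$, put
\[
 G_S(b):=E[(b-S)^{-1}],\qquad U_S(b):=\im\tau(\log(b-S)).
\]
The first definition applies whenever $b-S$ is invertible. The second
applies to $b\in\Hp$, with the principal logarithm. If $Z_t\in\M$ is a
$C^1$ path with positive invertible imaginary part, then
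\begin{equation}\label{eq:dlog}
 \frac{d}{dt}\tau(\log Z_t)=\tau(Z_t^{-1}\dot Z_t).
\end{equation}

We use the following facts about the $R$-transform \cite{V95,Dykema}. For
$S\in\M$ there is an analytic $\B$-valued function $R_S$ near $0\in\B$,
with $R_S(0)=E[S]$, such that
\begin{equation}\label{eq:Rdef}
 G_S\big(g^{-1}+R_S(g)\big)=g
\end{equation}
for all invertible $g$ of small norm. If $m\in\B$ and $Y_j\in\M_j$, then
near zero
\begin{equation}\label{eq:Radd}
 R_{m+Y_1+\cdots+Y_n}=m+R_{Y_1}+\cdots+R_{Y_n}.
\end{equation}

\subsection{Counting and truncation}

For self-adjoint $Y$, let $\Neg(Y):=\tau(\ind_{(-\infty,0)}(Y))$. We
recall three standard consequences of the min--max principle in a finite
von Neumann algebra; see \cite{FK,BV}. First, $Y\le Y'$ implies
$\Neg(Y)\ge\Neg(Y')$. Second, $\Neg(cYc)=\Neg(Y)$ for positive invertible
$c\in\M$. Third, $\Delta(\mu_Y,\mu_{Y'})$ is at most the trace of the
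support projection of $Y-Y'$. We call the last fact the rank inequality.

\begin{lemma}[Truncation]\label{lem:trunc}
For $\kappa>0$, define
\begin{gather*}
 \bar X_j:=X_{n,j}\ind_{\{|X_{n,j}|\le\kappa\}},\qquad
 m_j:=E[\bar X_j],\qquad Y_j:=\bar X_j-m_j,\\
 m:=\sum_jm_j,\qquad S:=m+\sum_jY_j,\qquad
 \Lambda:=\sum_j\|X_{n,j}-\bar X_j\|_2^2 .
\end{gather*}
Then $Y_j\in\M_j$, $E[Y_j]=0$, $\|Y_j\|\le2\kappa$,
$E[Y_j^2]\le E[\bar X_j^2]\le E[X_{n,j}^2]$, and
\[
 \Delta(\mu^{(n)},\mu_S)\le\frac{\Lambda}{\kappa^2},\qquad
 \sum_j\|m_j\|_1\le\frac\Lambda\kappa,\qquad
 \sum_j\|m_j\|_2^2\le\Lambda .
\]
\end{lemma}

\begin{proof}
We have $E[Y_j^2]=E[\bar X_j^2]-m_j^2$. The first displayed bound follows
from the rank inequality and Markov's inequality. The other two hold
because $m_j=-E[X_{n,j}-\bar X_j]$ and $E$ contracts the $L^1$ and $L^2$
norms.
\end{proof}

\subsection{A smoothing inequality at an operator-valued point}

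For scalar $b$, the next lemma is essentially Pleijel's inequality
\cite{Pleijel}.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $S\in\M$ be self-adjoint, $x\in\R$ and $b\in\Hp$. If
$\pm(\re b-x)\le24\im b$, then
\[
 \big|U_S(b)-\pi\mu_S((x,\infty))\big|\le C\|G_S(b)\|\,\tau(\im b).
\]
\end{lemma}

\begin{proof}
Put $c:=(\im b)^{-1/2}$ and $Z:=c(\re b-S)c$, so that $c(b-S)c=Z+i$. By
\eqref{eq:dlog}, the derivative of $\tau(\log(c^t(b-S)c^t))$ is the real
number $2\tau(\log c)$. Hence
\begin{equation}\label{eq:Z}
 U_S(b)=\int\arg(t+i)\,\mu_Z(dt),\qquad
 \int\frac{t-i}{1+t^2}\,\mu_Z(dt)=\tau\big((\im b)G_S(b)\big),
\end{equation}
where the second identity is the trace of
$(Z+i)^{-1}=c^{-1}(b-S)^{-1}c^{-1}$. The hypothesis says that
$\|Z-c(x-S)c\|\le24$. Since $\Neg(c(x-S)c)=\mu_S((x,\infty))$, we get
\[
 \mu_Z((-\infty,-24))\le\mu_S((x,\infty))\le\mu_Z((-\infty,24)).
\]
For $s=\pm24$, the expansion of the arctangent at zero gives
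\[
 \Big|\arg(t+i)-\frac t{1+t^2}-\pi\ind_{\{t<s\}}\Big|\le\frac C{1+t^2},
 \qquad t\in\R .
\]
Integrate this inequality against $\mu_Z$. By \eqref{eq:Z}, the integrals
of $t/(1+t^2)$ and $1/(1+t^2)$ have modulus at most
$\|G_S(b)\|\tau(\im b)$.
\end{proof}

\subsection{Projections onto reduced words}

Let $P_j$ be the projection of $L^2(\M)$ onto the closed span of the words
$y_1\cdots y_k$ in the definition of freeness that have $j_1=j$. Put
$P_j^\perp:=1-P_j$. By freeness, the $P_j$ are mutually orthogonal and
commute with $\B$, and $P_k$ vanishes on $L^2(\M_j)$ for $k\ne j$. A
centered element of $\M_j$ maps the range of $P_j^\perp$ into that of
$P_j$. Thus
\begin{equation}\label{eq:P}
 P_j^\perp yP_j^\perp=E[y]P_j^\perp,\qquad y\in\M_j .
\end{equation}
For self-adjoint $Z_j\in\M_j$ with $E[Z_j]=0$, this gives the
operator-valued Voiculescu inequality (see \cite{Junge})
\begin{equation}\label{eq:norm}
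 \Big\|\sum_jZ_j\Big\|\le\max_j\|Z_j\|+2\Big\|\sum_jE[Z_j^2]\Big\|^{1/2}.
\end{equation}
Indeed, $\sum_jZ_j=\sum_jP_jZ_jP_j+A+A^*$, where
$A=\sum_jP_jZ_jP_j^\perp$ and $A^*A=\sum_jE[Z_j^2]P_j^\perp$.

\section{An \texorpdfstring{$R$}{R}-transform estimate for variables of
small norm}\label{sec:R}

For $\B=\C$, a remainder estimate on a fixed disk is given in
\cite[Theorem~3.1]{MS}. Over $\B$ we need to bound the remainder by a
positive operator of small trace. For $\Err,\Xi\in\B$ with $\Xi\ge0$,
write $\Err\prec\Xi$ if
\[
 |\langle\Err u,u'\rangle|^2\le\langle\Xi u,u\rangle\langle\Xi u',u'\rangle,
 \qquad u,u'\in L^2(\B).
\]
Such relations can be added, by the Cauchy--Schwarz inequality. Taking
$u=1$ and letting $u'$ be the partial isometry in the polar decomposition
of $\Err$, we see that $\Err\prec\Xi$ implies $\|\Err\|_1\le\tau(\Xi)$.

\begin{theorem}[Remainder estimate]\label{thm:R}
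Let $Y\in\M$ be self-adjoint, with $E[Y]=0$ and $\|Y\|\le a:=1/36$. Put
\[
 \eta_Y(g):=E[YgY],\qquad \ell_Y:=E[Y^4]+\eta_Y(E[Y^2]).
\]
Then $\tau(\ell_Y)\le2\tau(Y^4)$, and $R_Y$ extends analytically to
$\{g\in\B:\|g\|<2\}$. Suppose that $g=w+D$, where $\|g\|\le1$, $w\in\C$,
$|w|\le1$, and $D\in\B$ is normal. Then
\begin{equation}\label{eq:R}
 R_Y(g)-\eta_Y(g)-w^2E[Y^3]\ \prec\ 56\,\ell_Y+\tfrac1{12}\eta_Y(|D|^2).
\end{equation}
\end{theorem}

\begin{proof}
Write $\sigma=E[Y^2]$. Then
$\tau(\ell_Y)=\tau(Y^4)+\tau(\sigma^2)\le2\tau(Y^4)$. Both summands in
$L^2(\M)=L^2(\B)\oplus L^2(\B)^\perp$ are invariant under $\B$. In this
decomposition,
\[
 Y=\begin{pmatrix}0&J^*\\ J&A\end{pmatrix},\qquad
 Ju=Yu,\qquad J^*gJ=\eta_Y(g),\qquad J^*AJ=E[Y^3].
\]
For $\|g\|<2$, consider the equation
\begin{equation}\label{eq:fixed}
 R=J^*\big(1-g(A-R)\big)^{-1}gJ,\qquad R\in\B,\quad\|R\|\le a .
\end{equation}
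Its right-hand side commutes with the right action of $\B$, so it belongs
to $\B$. It has norm at most $2a^2/(1-4a)<a$, and its Lipschitz constant
in $R$ is at most $4a^2/(1-4a)^2<1$. Thus \eqref{eq:fixed} has a unique
solution, which is analytic in $g$. For small invertible $g$, the Schur
complement formula $G_Y(b)^{-1}=b-J^*(b-A)^{-1}J$ and \eqref{eq:Rdef} show
that $R_Y(g)$ solves \eqref{eq:fixed}. This proves the extension.

Now let $\|g\|\le1$, $R=R_Y(g)$ and $N=A-R$. Then $\|N\|\le2a$ and
$\|(1-gN)^{-1}g\|\le2$. Since $J^*J=\sigma$, the polar decomposition of
$J$ in \eqref{eq:fixed} gives
\begin{equation}\label{eq:factor}
 R=\sigma^{1/2}c\,\sigma^{1/2}\quad\text{for some }c\in\B
 \text{ with }\|c\|\le2 .
\end{equation}
Expanding the inverse in \eqref{eq:fixed}, we obtain
\begin{equation}\label{eq:expand}
 R-\eta_Y(g)=J^*gAgJ-J^*gRgJ+J^*gN(1-gN)^{-1}gNgJ .
\end{equation}
For $u\in L^2(\B)$, put $\xi:=Ju$ and define $\alpha,\beta\ge0$ by
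\[
 \alpha^2:=\langle\ell_Yu,u\rangle=\|Y\xi\|_2^2+\|\sigma^{1/2}\xi\|_2^2,
 \qquad
 \beta^2:=\langle\eta_Y(|D|^2)u,u\rangle=\|D\xi\|_2^2=\|D^*\xi\|_2^2 .
\]
Define $\xi',\alpha',\beta'$ from $u'$ in the same way. Substituting
$g=w+D$ and using \eqref{eq:factor}, we find
\begin{align*}
 |\langle Ag\xi,g^*\xi'\rangle-w^2\langle A\xi,\xi'\rangle|
 &\le\alpha\beta'+\beta\alpha'+a\beta\beta',\\
 |\langle Rg\xi,g^*\xi'\rangle|&\le2(\alpha+a\beta)(\alpha'+a\beta'),\\
 \|Ng\xi\|_2&\le(1+2a)\alpha+2a\beta\le2(\alpha+a\beta).
\end{align*}
Likewise $\|N^*g^*\xi'\|_2\le2(\alpha'+a\beta')$. By \eqref{eq:expand},
the left-hand side $\Err$ of \eqref{eq:R} satisfies
\[
 |\langle\Err u,u'\rangle|
 \le\frac{\alpha}{\sqrt a}\sqrt a\,\beta'+\sqrt a\,\beta\frac{\alpha'}{\sqrt a}
 +a\beta\beta'+10(\alpha+a\beta)(\alpha'+a\beta').
\]
Apply the Cauchy--Schwarz inequality to these four products. The claim
follows because
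$\alpha^2/a+2a\beta^2+10(\alpha+a\beta)^2\le56\alpha^2+\beta^2/12$.
\end{proof}

\section{Construction of the spectral parameter}\label{sec:construction}

In this section and the next, $m\in\B$ and $Y_j\in\M_j$ are self-adjoint,
$E[Y_j]=0$, $\|Y_j\|\le1/36$, and $S:=m+\sum_jY_j$. Fix $\varepsilon>0$,
and put
\begin{gather*}
 \eta:=\sum_j\eta_{Y_j},\qquad \sigma:=\eta(1),\qquad
 \Gamma:=\sum_jE[Y_j^3],\\
 \Omega:=|m|+|\sigma-1|+|\Gamma|+56\sum_j\ell_{Y_j}+\varepsilon,\qquad
 \rho:=\tau(\Omega).
\end{gather*}
We make no assumption on the size of $\|\Omega\|$. The map $\eta$ is
positive and normal, and traciality gives
\begin{equation}\label{eq:sym}
 \tau(c\,\eta(d))=\tau(\eta(c)d),\qquad \tau(\eta(c))=\tau(\sigma c),
 \qquad c,d\in\B .
\end{equation}
For invertible $g\in\B$ with $\|g\|<2$, let
\[
 K(g):=g^{-1}+m+\sum_jR_{Y_j}(g).
\]

Fix $x\in[0,2]$, and write
\[
 x=2\cos\theta,\quad 0\le\theta\le\frac\pi2,\qquad
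 w:=e^{-i\theta},\qquad p:=\sin\theta,\qquad\lambda:=e^{i\pi/3}.
\]
Thus $x=w+w^{-1}$, and $w$ is the boundary value at $x$ of the Cauchy
transform of $\omega$. We shall choose $g$ as a function of a positive
element of $\B$. For $h\ge0$, define
\begin{align*}
 \gamma(h)&:=\frac1{w^{-1}+\lambda h},&
 \chi(h)&:=\frac{(5-p)h}{5+h},\\
 \Theta(h)&:=\lambda\chi(h)+\gamma(h)-w,&
 \varphi(h)&:=\frac{h(p+h)}{5+h}\,|\gamma(h)| .
\end{align*}

\begin{lemma}[Scalar estimates]\label{lem:scalar}
The function $|\gamma|$ is decreasing, and for $h\ge0$,
\begin{gather}
 |\gamma(h)|\le\min\Big\{1,\frac2{\sqrt3\,(1+h)}\Big\},\qquad
 \varphi(h)\le\min\{2,\ h-\chi(h)\},\label{eq:s1}\\
 |\gamma(h)-w|^2\le6\varphi(h),\qquad p|\gamma(h)-w|\le5\varphi(h),
 \label{eq:s2}\\
 \im\Theta(h)\ge\varphi(h),\qquad|\Theta(h)|\le11\varphi(h).\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
The angle between $w^{-1}$ and $\lambda$ is at most $\pi/3$. Hence
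$|\gamma|^{-2}$ is increasing and is at least
$1+h+h^2\ge\frac34(1+h)^2$. Moreover,
\[
 \gamma-w=-\lambda hw\gamma,\qquad h-\chi=\frac{h(p+h)}{5+h}.
\]
Together with $(5+h)|\gamma|\le10/\sqrt3<6$ and
$p/5\le(p+h)/(5+h)\le1$, these facts give \eqref{eq:s1} and \eqref{eq:s2}.

To prove \eqref{eq:s3}, put
\[
 \Theta_0:=\lambda h+\gamma-w=\lambda h\gamma\,(2ip+\lambda h).
\]
Since $\arg\gamma\in[-\pi/2,0]$, the arguments of $i\lambda\gamma$ and
$\lambda^2\gamma$ lie in $[\pi/6,5\pi/6]$. Therefore
\[
 \im\Theta_0\ge\tfrac12h(p+h)|\gamma|,\qquad
 |\Theta_0|\le2h(p+h)|\gamma| .
\]
Finally, $(5+h)\Theta=(5-p)\Theta_0+(p+h)(\gamma-w)$ and
$|\gamma-w|=h|\gamma|$. This proves \eqref{eq:s3}.
\end{proof}

\begin{lemma}[Sector estimate]\label{lem:sector}
Let $H\in\B$ be positive, and suppose that
$M:=H-\eta(\chi(H))\ge3\Omega$. Put $W:=M+\eta(\varphi(H))$ and
$b:=K(\gamma(H))$. Then
\[
 \tfrac12W\le\im b\le12W,\qquad\pm(\re b-x)\le12W .
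\]
In particular, $b\in\Hp$.
\end{lemma}

\begin{proof}
Write $D=\gamma(H)-w$ and $\Phi=\eta(\varphi(H))$. By Theorem~\ref{thm:R}
and \eqref{eq:s2},
\[
 \sum_jR_{Y_j}(\gamma(H))=w\sigma+\eta(D)+w^2\Gamma+\Err,\qquad
 \Err\prec56\sum_j\ell_{Y_j}+\tfrac12\Phi .
\]
Also $\gamma(H)^{-1}=w^{-1}+\lambda M+\eta(\lambda\chi(H))$. It follows
that
\[
 b-x=\lambda M+\eta(\Theta(H))+\Err',\qquad
 \Err':=m+w(\sigma-1)+w^2\Gamma+\Err .
\]
For $u\in L^2(\B)$, the definition of $\Omega$ gives
\[
 |\langle\Err'u,u\rangle|\le\big\langle(\Omega+\tfrac12\Phi)u,u\big\rangle
 \le\big\langle(\tfrac13M+\tfrac12\Phi)u,u\big\rangle .
\]
The functional $f\mapsto\langle\eta(f(H))u,u\rangle$ is positive, so
\eqref{eq:s3} gives
\[
 \im\eta(\Theta(H))\ge\Phi,\qquad
 |\langle\eta(\Theta(H))u,u\rangle|\le11\langle\Phi u,u\rangle .
\]
Thus $\im b\ge(\frac{\sqrt3}2-\frac13)M+\frac12\Phi\ge\frac12W$ and
$|\langle(b-x)u,u\rangle|\le12\langle Wu,u\rangle$.
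\end{proof}

We next find an $H$ for which $W$ has small trace.

\begin{lemma}[The monotone equation]\label{lem:H}
There is a positive $H\in\B$ such that
\begin{equation}\label{eq:H}
 H=\eta(\chi(H))+8\Omega .
\end{equation}
It satisfies
\begin{equation}\label{eq:traces}
 \tau(\varphi(H))\le13\rho,\qquad\tau\big(\eta(\varphi(H))\big)\le15\rho .
\end{equation}
For every $t\ge0$, the element $H+t$ satisfies the hypothesis of
Lemma~\ref{lem:sector}.
\end{lemma}

\begin{proof}
The function $\chi$ is operator monotone on $[0,\infty)$, and
$0\le\chi\le5$. Hence the sequence $H_0=0$,
$H_{k+1}=\eta(\chi(H_k))+8\Omega$ is increasing and bounded by
$5\sigma+8\Omega$. Since $\eta$ is normal, its strong limit solves
\eqref{eq:H}.

Take the trace in \eqref{eq:H}. By \eqref{eq:sym} and \eqref{eq:s1},
\[
 \tau(\varphi(H))\le\tau(H-\chi(H))
 =\tau\big((\sigma-1)\chi(H)\big)+8\rho\le13\rho .
\]
Similarly,
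$\tau(\eta(\varphi(H)))\le\tau(\varphi(H))+2\|\sigma-1\|_1\le15\rho$.

Finally, let $s=\min\{t,5\}$. Since $0\le\chi'\le1$, we have
$\chi(H+t)\le\chi(H)+s$. Consequently,
\[
 H+t-\eta(\chi(H+t))\ge8\Omega+s(1-\sigma)\ge8\Omega-5|\sigma-1|\ge3\Omega .
 \qedhere
\]
\end{proof}

\section{Comparison of the logarithmic potentials}\label{sec:potential}

Let $H$ be given by Lemma~\ref{lem:H}. For $t\ge0$, set
\[
 g_t:=\gamma(H+t),\qquad b_t:=K(g_t).
\]
We write $g=g_0$, $b=b_0$ and $D=g-w$. By \eqref{eq:s2} and
\eqref{eq:traces},
\begin{equation}\label{eq:D}
 \tau\big(\eta(|D|^2)\big)\le90\rho .
\end{equation}

\begin{lemma}[Inversion along the path]\label{lem:inversion}
For every $t\ge0$, we have $b_t\in\Hp$ and $G_S(b_t)=g_t$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:sector} and~\ref{lem:H}.
In particular, $b_t-S$ is invertible. Since $\|g_t\|\le1$, both $g_t$ and
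$G_S(b_t)$ are real-analytic functions of $t\in[0,\infty)$. For large $t$
the invertible element $g_t$ has small norm, and the two functions agree
by \eqref{eq:Rdef} and \eqref{eq:Radd}. Hence they agree for all $t\ge0$.
\end{proof}

\begin{lemma}[The potential at $b$]\label{lem:potential}
We have $|U_S(b)-\pi\omega((x,\infty))|\le C\rho$.
\end{lemma}

\begin{proof}
Put $r_t:=b_t-g_t^{-1}-\eta(g_t)$. Apply Theorem~\ref{thm:R} to the
decomposition $g_t=\gamma(t)+D_t$. For $h\ge0$,
\[
 |\gamma(h+t)-\gamma(t)|=h|\gamma(h+t)||\gamma(t)|
 \le h|\gamma(h)|=|\gamma(h)-w| .
\]
Thus $|D_t|^2\le|D|^2$, and \eqref{eq:R} and \eqref{eq:D} yield
\begin{equation}\label{eq:r}
 \|r_t\|_1\le\rho+\tfrac1{12}\tau\big(\eta(|D|^2)\big)\le9\rho .
\end{equation}

By \eqref{eq:dlog}, Lemma~\ref{lem:inversion} and \eqref{eq:sym},
\begin{align*}
 \frac d{dt}\tau(\log(b_t-S))&=\tau(\dot b_tg_t)\\
 &=\frac d{dt}\tau\Big(\log g_t^{-1}+\tfrac12g_t\eta(g_t)+r_tg_t\Big)
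 -\tau(r_t\dot g_t).
\end{align*}
As $t\to\infty$, the elements $b_t-S-\lambda t$ and $g_t^{-1}-\lambda t$
stay bounded, and $\|g_t\|\to0$. Integration over $[0,\infty)$ therefore
gives
\begin{equation}\label{eq:log}
 \tau(\log(b-S))=\tau(\log g^{-1})+\tfrac12\tau(g\eta(g))
 +\tau(r_0g)+\int_0^\infty\tau(r_t\dot g_t)\,dt .
\end{equation}
We have $\|\dot g_t\|=\|g_t^2\|\le\frac43(1+t)^{-2}$. By \eqref{eq:r}, the
last two terms of \eqref{eq:log} contribute at most $21\rho$ in modulus.

Next,
\[
 \tfrac12\tau(g\eta(g))-\tfrac12w^2-w\tau(D)
 =\tfrac12w^2\tau(\sigma-1)+w\tau((\sigma-1)D)+\tfrac12\tau(D\eta(D)).
\]
The right-hand side has modulus at most $C\rho$, because $\|D\|\le2$ and
\[
 |\tau(D\eta(D))|\le\sum_j\|DY_j\|_2^2=\tau\big(\eta(|D|^2)\big).
\]

For $\re\zeta>0$ we have $|\arg\zeta-\im(\zeta-1)|\le C|\zeta-1|^2$. Take
$\zeta=\gamma(h)/w$, and note that $|w-w^{-1}|=2p$. By \eqref{eq:s2},
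\[
 \big|\arg(\gamma(h)^{-1})+\im\big(w(\gamma(h)-w)\big)-\theta\big|
 \le2p|\gamma(h)-w|+C|\gamma(h)-w|^2\le C\varphi(h).
\]
Integrating against $\mu_H$ and using \eqref{eq:traces}, we get
$|\im\tau(\log g^{-1}+wD)-\theta|\le C\rho$. Hence the imaginary part of
\eqref{eq:log} differs by at most $C\rho$ from
\[
 \theta+\tfrac12\im w^2=\theta-\sin\theta\cos\theta=\pi\omega((x,\infty)).
 \qedhere
\]
\end{proof}

\begin{proposition}[Summands of small norm]\label{prop:small}
Under the assumptions of Section~\ref{sec:construction},
\[
 \Delta(\mu_S,\omega)\le
 C\Big(\|m\|_1+\|\sigma-1\|_1+\|\Gamma\|_1+\sum_j\tau(Y_j^4)\Big).
\]
\end{proposition}

\begin{proof}
Let $x\in[0,2]$. Lemma~\ref{lem:sector} applies with $M=8\Omega$, and
$\tau(W)\le23\rho$ by \eqref{eq:traces}. Thus $\pm(\re b-x)\le24\im b$ and
$\tau(\im b)\le C\rho$. Moreover, $\|G_S(b)\|=\|g\|\le1$.
Lemmas~\ref{lem:smooth} and~\ref{lem:potential} now give
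\[
 |\mu_S((x,\infty))-\omega((x,\infty))|\le C\rho .
\]
For $x>2$ the same bound follows from the case $x=2$. For $x<0$, apply the
result to $-S$ and take right limits. Hence
$\Delta(\mu_S,\omega)\le C\rho$. Finally, let $\varepsilon\to0$ and recall
that $\tau(\ell_{Y_j})\le2\tau(Y_j^4)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\subsection{The upper bound}

Use Lemma~\ref{lem:trunc} with $\kappa=1/72$. Then $\|Y_j\|\le1/36$ and
$\Lambda\le\kappa^{-2}Q_n$, so that
\[
 \Delta(\mu^{(n)},\mu_S)+\sum_j\|m_j\|_1\le CQ_n .
\]
Since $E[Y_j^2]=E[\bar X_j^2]-m_j^2$, we have
$\|\sigma-1\|_1\le V_n+2\Lambda$. A telescoping sum gives
$\|Y_j^3-\bar X_j^3\|_1\le3(2\kappa)^2\|m_j\|_1\le\|m_j\|_1$. Also
$|t|^3\le t^2$ for $\kappa<|t|\le1$. Therefore
\[
 \|\Gamma\|_1\le T_n+\Lambda+\sum_j\|m_j\|_1\le T_n+CQ_n .
\]
Finally, $\|Y_j\|_4\le2\|\bar X_j\|_4$ gives $\sum_j\tau(Y_j^4)\le16Q_n$.
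Now \eqref{eq:upper} follows from Proposition~\ref{prop:small}.

\subsection{The lower bound}

Write $\Delta=\Delta(\mu^{(n)},\omega)$. We first reduce to a uniformly
bounded sum and then compare fourth moments. Use Lemma~\ref{lem:trunc}
with $\kappa=10$, and put $Y:=\sum_jY_j$. By orthogonality,
\[
 \sigma:=E[Y^2]=\sum_jE[Y_j^2],\qquad\tau(Y^2)\le1-\Lambda .
\]
The function $f(t)=\min\{t^2,4\}$ has total variation $8$ and Lipschitz
constant $4$, and $\int f\,d\omega=1$. Differentiating along the segment
from $Y$ to $S$, after smoothing $f$, shows that
$|\tau(f(S))-\tau(f(Y))|\le4\|m\|_1$. Hence
\[
 \tau(f(Y))\ge1-8\Big(\Delta+\frac\Lambda{100}\Big)-\frac{4\Lambda}{10}
 \ge1-8\Delta-\frac\Lambda2 .
\]
Since $t^2-f(t)=(t^2-4)_+$, it follows that
\begin{equation}\label{eq:escape}
 \tfrac12\Lambda+\tau\big((Y^2-4)_+\big)\le8\Delta .
\end{equation}
In particular, $\|m\|_1\le C\Delta$. Testing against the projection
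$\ind_{\{\sigma>4\}}\in\B$, we also get
$\tau((\sigma-4)_+)\le\tau((Y^2-4)_+)\le8\Delta$. Thus the projection
$e:=\ind_{\{\sigma\le5\}}\wedge\ind_{\{|m|\le1\}}\in\B$ satisfies
\begin{equation}\label{eq:e}
 \tau(1-e)\le C\Delta,\qquad
 \tau(\sigma(1-e))\le4\tau(1-e)+8\Delta\le C\Delta .
\end{equation}

Put $Z_j:=eY_je$, $Z:=\sum_jZ_j$, $s_j:=E[Z_j^2]$ and $s:=\sum_js_j$. Then
$s\le e\sigma e\le5$, so $\|Z\|\le25$ by \eqref{eq:norm}. The operator
$eSe=eme+Z$ has norm at most $26$. By the rank inequality,
\eqref{eq:escape} and \eqref{eq:e}, we have
$\Delta(\mu_{eSe},\omega)\le C\Delta$. Since $\|eme\|_1\le C\Delta$, we
conclude that
\[
 |\tau(Z^2)-1|+|\tau(Z^4)-2|\le C\Delta .
\]
Freeness over $\B$ gives $\tau(Z^2)=\tau(s)$ and
$\tau(Z^4)=\sum_j\tau(Z_j^4)+2\sum_{j\ne k}\tau(s_js_k)$. Consequently,
\begin{equation}\label{eq:fourth}
\begin{split}
 2\|s-1\|_2^2+\sum_j\tau(Z_j^4)
 &=\tau(Z^4)-4\tau(Z^2)+2+2\sum_j\tau(s_j^2)\\
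 &\le C(\Delta+I_n).
\end{split}
\end{equation}
In the last step we used $s_j\le5$ and $s_j\le eE[X_{n,j}^2]e$. By the
min--max principle these imply
$\tau(s_j^2)\le\tau(\min\{25,E[X_{n,j}^2]^2\})$.

It remains to return to the original variables. We have
$\sum_j\|Y_j-Z_j\|_2^2\le2\tau(\sigma(1-e))$. With Lemma~\ref{lem:trunc},
\eqref{eq:escape} and \eqref{eq:e}, this gives
\[
 \sum_j\|\bar X_j-Z_j\|_2^2+\sum_j\|X_{n,j}-Z_j\|_2^2\le C\Delta .
\]
Since $\|Z_j\|_2\le\|X_{n,j}\|_2$ and $\|\bar X_j-Z_j\|\le30$, we obtain
\begin{align*}
 V_n&\le\|s-1\|_2+2\sum_j\|X_{n,j}\|_2\|X_{n,j}-Z_j\|_2
 \le\|s-1\|_2+C\sqrt\Delta,\\
 Q_n&\le\Lambda+\sum_j\tau(\bar X_j^4)\le8\sum_j\tau(Z_j^4)+C\Delta .
\end{align*}
Together with \eqref{eq:fourth}, these bounds prove \eqref{eq:lower}.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For \eqref{eq:nonuniform} we need a tail bound. Its proof combines the
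Birman--Schwinger principle with a positivity argument in the spirit of
Lehner's computation of norms of free sums \cite{Lehner}.

\begin{proposition}[Tail bound]\label{prop:tail}
Suppose that $V_n=0$. For $x\ge2$, let $r\ge1$ be defined by $x=r+1/r$.
Then, for $0<\delta\le1$,
\begin{equation}\label{eq:tail}
 \mu^{(n)}((x,\infty))
 \le\sum_{j=1}^n\tau\big(\min\{1,(X_{n,j}/r)_+^3\}\big)
 \le\frac{L_{2+\delta,n}}{r^{2+\delta}} .
\end{equation}
\end{proposition}

\begin{proof}
The second inequality is immediate. For the first, it suffices to prove
the following. If $Y_j\in\M_j$ are self-adjoint, $E[Y_j]=0$,
$\sigma_j:=E[Y_j^2]$, and $\sum_j\sigma_j\le v$ for a number $v$, then
$Y=\sum_jY_j$ satisfies
\begin{equation}\label{eq:tail0}
 \mu_Y((1+v,\infty))\le\sum_j\tau\big(\min\{1,(Y_j)_+^3\}\big).
\end{equation}
Indeed, apply \eqref{eq:tail0} with $v=r^{-2}$ to the variables of
Lemma~\ref{lem:trunc} divided by $r$. As $\kappa\to\infty$ they converge
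to $X_{n,j}/r$ in $L^2$, and \eqref{eq:tail} follows by weak convergence.

Fix $0<\varepsilon<1$, and define
\[
 \psi(t):=\begin{cases}(1-t)^{-1},&t\le0,\\ 1+t+t^2,&0<t\le1,\\
 \varepsilon,&t>1,\end{cases}
 \qquad q(t):=t-1+\frac1{\psi(t)} .
\]
Then $0<\psi(t)\le1+t+t^2$ and
\begin{equation}\label{eq:qpsi}
 q(t)\psi(t)=\min\{1,t_+^3\}+\varepsilon(t-1)_+\ge0 .
\end{equation}
Put $c_j:=1+\sigma_j$. Since $E[\psi(Y_j)]\le c_j$, formula \eqref{eq:P}
gives $\|\psi(Y_j)^{1/2}c_j^{-1/2}P_j^\perp\|\le1$. Passing to the
adjoint, we get $\psi(Y_j)^{-1}\ge c_j^{-1}P_j^\perp$. Hence
\[
 A_j:=\sigma_j+\psi(Y_j)^{-1}\ge(\sigma_j+c_j^{-1})P_j^\perp\ge1-P_j .
\]

Let $W:=\sum_jq(Y_j)$ and $A:=1+v+\varepsilon-Y+W$. For every $j$,
\begin{equation}\label{eq:A}
 A\ge\varepsilon+1+\sum_k(A_k-1)
 \ge\varepsilon+A_j-\sum_{k\ne j}P_k\ge\varepsilon .
\end{equation}
The subspace $L^2(\M_j)$ reduces the operator
$\varepsilon+A_j-\sum_{k\ne j}P_k$, which acts there as
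$\varepsilon+A_j\ge\psi(Y_j)^{-1}$. Take inverses in \eqref{eq:A} and test
against the vector $q(Y_j)^{1/2}\in L^2(\M_j)$. This gives
$\tau(q(Y_j)A^{-1})\le\tau(q(Y_j)\psi(Y_j))$. Therefore
\begin{align*}
 \mu_Y((1+v+\varepsilon,\infty))&=\Neg(A-W)=\Neg(1-A^{-1/2}WA^{-1/2})\\
 &\le\tau(WA^{-1})\le\sum_j\tau\big(q(Y_j)\psi(Y_j)\big).
\end{align*}
By \eqref{eq:qpsi}, letting $\varepsilon\to0$ proves \eqref{eq:tail0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<\delta\le2$ we have $Q_n\le L_{2+\delta,n}$. If $\delta\le1$, then
also $T_n\le L_{2+\delta,n}$. If $1<\delta\le2$ and $\sum_jE[X_j^3]=0$,
then
\[
 T_n=\Big\|\sum_jE\big[X_{n,j}^3\ind_{\{|X_{n,j}|>1\}}\big]\Big\|_1
 \le L_{2+\delta,n}.
\]
In both cases \eqref{eq:main} follows from \eqref{eq:upper}.

Now let $V_n=0$ and $\delta\le1$. For $|x|\le2$, \eqref{eq:nonuniform}
follows from \eqref{eq:main}. For $x>2$ it follows from \eqref{eq:tail},
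because $1+x\le3r$. For $x<-2$, apply \eqref{eq:tail} to the variables
$-X_j$ and take right limits.
\end{proof}

\begin{remark}[Optimality of the tail bound]
For each $x\ge2$, the factor $r^{-2-\delta}$ in \eqref{eq:tail} is best
possible, already for $\B=\C$. Fix $u>r$ and a small $s>0$. Let the
summands be identically distributed, taking the value $u$ with probability
$s/n$. Otherwise let them take two values of size $O(n^{-1/2})$, chosen to
give mean zero and variance $1/n$. Then $L_{2+\delta,n}\to su^{2+\delta}$.
Convergence of the free cumulants shows that $\mu^{(n)}$ tends to the law
$\nu_s$ whose Cauchy transform has inverse
\[
 K_s(w)=\frac1w+w+\frac{su^3w^2}{1-uw}.
\]
Take a small circle around $u+1/u$ in $\{\re z>x\}$. For small $s$, the
implicit function theorem continues the Cauchy transform $w(z)$ of $\nu_s$
to a neighborhood of this circle. The continuation is real on the real
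axis and close to the Cauchy transform of $\omega$. Hence the mass of
$\nu_s$ inside the circle is
\[
 \frac1{2\pi i}\oint w(z)\,dz=-\operatorname*{Res}_{w=1/u}K_s(w)=s .
\]
Thus $\liminf_n\mu^{(n)}((x,\infty))/L_{2+\delta,n}\ge u^{-2-\delta}$, and
we let $u\downarrow r$.
\end{remark}

\begin{remark}[Matrix coefficients]
Let $x_1,\ldots,x_n$ be free self-adjoint variables with mean zero and
variance one. Let $a_j$ be Hermitian $N\times N$ matrices with
$\sum_ja_j^2=1$, and let $\operatorname{tr}$ be the normalized trace. The
variables $X_j=a_j\otimes x_j$ are free over $M_N(\C)$, and $V_n=0$. So
\[
 \Delta(\mu^{(n)},\omega)\le C\sum_{j=1}^n
 \operatorname{tr}(|a_j|^3)\,\tau(|x_j|^3),
\]
uniformly in $N$ and in the matrices $a_j$.
\end{remark}

\begin{remark}[Quantum exchangeable sequences]
By the theorem of K\"ostler--Speicher \cite{KS}, an infinite quantum
exchangeable sequence of self-adjoint $X_j\in\M$ is free and identically
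distributed over its tail algebra. Suppose that $\tau(X_1^2)=1$ and
$\tau(X_1X_2)=0$. Then $E[X_1]=0$ and
$\|E[X_1^2]-1\|_2^2=\tau(X_1^2X_2^2)-1$. Theorem~\ref{thm:main} gives
\[
 \Delta(\mu^{(n)},\omega)\le
 C\Big(\frac{\tau(|X_1|^3)}{\sqrt n}+\sqrt{\tau(X_1^2X_2^2)-1}\Big).
\]
\end{remark}

\begin{remark}[Covering trees]\label{rem:tree}
Consider a finite connected simple graph with $N\ge2$ vertices and average
degree $d$. To each edge $\{v,v'\}$ attach the variable
$e_{vv'}\otimes u+e_{v'v}\otimes u^*$. Here the $e_{vv'}$ are matrix units,
and the Haar unitaries $u$ belonging to different edges are free. Then
$\mu^{(n)}$ is the density of states of the universal covering tree,
dilated by $d^{-1/2}$; see \cite{GVK}. We have $T_n=0$ and $Q_n\le1/d$, so
\eqref{eq:upper} becomes
\[
 \Delta(\mu^{(n)},\omega)\le
 C\Big(\frac1d+\frac1N\sum_v\Big|\frac{\deg v}d-1\Big|\Big).
\]
Both terms have the right order. For a regular graph, $\mu^{(n)}$ is
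supported in $[-2,2]$ and has fourth moment $2-1/d$, so the distance is at
least a constant times $1/d$. For the complete bipartite graph with parts
of sizes $k<l$, we have $V_n=(l-k)/(l+k)$. Counting dimensions shows that
$\mu^{(n)}$ has an atom of mass at least $V_n$ at zero. Hence
$\Delta(\mu^{(n)},\omega)\ge V_n/2$, however large $k$ and $l$ are.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
M. Banna and T. Mai,
\newblock Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT
and operator-valued matrices,
\newblock \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 3761--3818.

\bibitem{BV}
H. Bercovici and D. Voiculescu,
\newblock Free convolution of measures with unbounded support,
\newblock \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{CG}
G.~P. Chistyakov and F. G\"otze,
\newblock Limit theorems in free probability theory. I,
\newblock \emph{Ann. Probab.} \textbf{36} (2008), 54--90.

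\bibitem{CG2}
G.~P. Chistyakov and F. G\"otze,
\newblock Asymptotic expansions in the CLT in free probability,
\newblock \emph{Probab. Theory Related Fields} \textbf{157} (2013), 107--156.

\bibitem{Dykema}
K. Dykema,
\newblock On the $S$-transform over a Banach algebra,
\newblock \emph{J. Funct. Anal.} \textbf{231} (2006), 90--110.

\bibitem{FK}
T. Fack and H. Kosaki,
\newblock Generalized $s$-numbers of $\tau$-measurable operators,
\newblock \emph{Pacific J. Math.} \textbf{123} (1986), 269--300.

\bibitem{GVK}
J. Garza-Vargas and A. Kulkarni,
\newblock Spectra of infinite graphs via freeness with amalgamation,
\newblock arXiv:1912.10137, 2019.

\bibitem{Hall}
P. Hall,
\newblock \emph{Rates of Convergence in the Central Limit Theorem},
\newblock Pitman, Boston, 1982.

\bibitem{Junge}
M. Junge,
\newblock Embedding of the operator space $OH$ and the logarithmic `little
Grothendieck inequality',
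\newblock \emph{Invent. Math.} \textbf{161} (2005), 225--286.

\bibitem{KS}
C. K\"ostler and R. Speicher,
\newblock A noncommutative de Finetti theorem: invariance under quantum
permutations is equivalent to freeness with amalgamation,
\newblock \emph{Comm. Math. Phys.} \textbf{291} (2009), 473--490.

\bibitem{Lehner}
F. Lehner,
\newblock Computing norms of free operators with matrix coefficients,
\newblock \emph{Amer. J. Math.} \textbf{121} (1999), 453--486.

\bibitem{MS23}
M. Maejima and N. Sakuma,
\newblock Rates of convergence in the free central limit theorem,
\newblock \emph{Statist. Probab. Lett.} \textbf{197} (2023), 109802.

\bibitem{MS}
M. Maejima and N. Sakuma,
\newblock The Berry--Esseen estimate in the free central limit theorem,
\newblock arXiv:2608.05866, 2026.

\bibitem{MaiS}
T. Mai and R. Speicher,
\newblock Operator-valued and multivariate free Berry--Esseen theorems,
\newblock in \emph{Limit Theorems in Probability, Statistics and Number
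Theory}, Springer Proc. Math. Stat. \textbf{42} (2013), 113--140.

\bibitem{N24}
L. Neufeld,
\newblock Weighted sums and Berry--Esseen type estimates in free
probability theory,
\newblock \emph{Probab. Theory Related Fields} \textbf{190} (2024), 803--879.

\bibitem{N25}
L. Neufeld,
\newblock A new Berry--Esseen-type estimate in the free central limit
theorem,
\newblock arXiv:2503.23403, 2025.

\bibitem{NSS}
A. Nica, D. Shlyakhtenko and R. Speicher,
\newblock Operator-valued distributions. I. Characterizations of freeness,
\newblock \emph{Int. Math. Res. Not.} (2002), no.~29, 1509--1538.

\bibitem{Pleijel}
\AA. Pleijel,
\newblock On a theorem by P. Malliavin,
\newblock \emph{Israel J. Math.} \textbf{1} (1963), 166--168.

\bibitem{S07}
R. Speicher,
\newblock On the rate of convergence and Berry--Esseen type theorems for a
multivariate free central limit theorem,
\newblock arXiv:0712.2974, 2007.

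\bibitem{V95}
D. Voiculescu,
\newblock Operations on certain non-commutative operator-valued random
variables,
\newblock \emph{Ast\'erisque} \textbf{232} (1995), 243--275.

\end{thebibliography}
\end{document}
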